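# Blade arrangements beyond the hypersimplex: rank–weight duality and rays of the positive tropical Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Early identified the positive tropical Grassmannian with the weighted blade arrangements that are nonnegative and weakly separated on the rank-two faces of the hypersimplex. We extend his theorem to every full-dimensional lattice polypositroid and show that the face conditions propagate to the whole lattice. We then identify the integer arrangements of total weight $r$ with positive tropical Plücker functions of rank $r$. This classifies the rays of weight two for all $(k,n)$, proving Early's conjecture on the arrangements $\tau_{J,I}$ and the weight-two conjecture of Early and Lam. Finally, every pointed rational polyhedral cone is a cone of some positive tropical Grassmannian.

## 1. Introduction

### Definitions

Fix $n\ge3$, and let $\Lambda_k=\{x\in\mathbb Z^n:\sum x_i=k\}$. Put $\hat x_i=x_1+\dots+x_i$. For $f\in\mathbb R^n$ put $(\nabla f)_i=f_i-f_{i-1}$, where $f_0=f_n-k$. Thus $\nabla\hat x=x$. Indices of unit vectors are read modulo $n$.

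For $v\in\Lambda_k$ let
$$B_v(f)=\max_i(\hat v_i-f_i).$$
The *blade* $\beta_v$ is the corner locus of $x\mapsto B_v(\hat x)$ in the hyperplane $\sum x_i=k$. For $v=e_J$ we write $\beta_J$. This function then restricts on the hypersimplex $\Delta_{k,n}$ to the planar basis element $\mathfrak h_J$ of [EL1], modulo affine functions.

An *arrangement* is a finite real formal sum $C=\sum C_v\beta_v$. Its *weight* is $\sum C_v$. Put
$$Q_C=\sum C_vB_v,\qquad q_C(x)=Q_C(\hat x).$$

The *slice* at $L\in\Lambda_{k-2}$ is the set $\{L+e_a+e_b:a,b\in[n]\}$. Regard $v-L$ as signed tokens on a circle, and cancel each negative token against the next uncancelled positive one. Two tokens survive; call their positions $\partial_Lv$. For $0/1$ vectors this is the boundary map of [E2]. The weight of a *chord* $\{i,j\}$, $i\ne j$, is
$$\omega^L_{ij}(C)=\sum_{\partial_Lv=\{i,j\}}C_v .$$
We call $C$ *matroidal on the slice* if

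- **(N)** all these weights are nonnegative, and
- **(S)** no two chords of nonzero weight cross.

We call $C$ *matroidal* if this holds on every slice.

A function $p:\Lambda_k\to\mathbb R\cup\{\infty\}$ is *positive Plücker* if, for every $L$ and with $p_{ab}=p(L+e_a+e_b)$,
$$p_{ac}+p_{bd}=\min(p_{ab}+p_{cd},\ p_{ad}+p_{bc})\qquad(a\le b\le c\le d).\tag{P}$$
Functions on subsets of $\Lambda_k$ are extended by $\infty$.

For functions on the vertices of $\Delta_{k,n}$, the only nonvacuous relations are the usual three-term ones. By [ALS, SW] these cut out $\operatorname{Trop}^+G(k,n)$. We take this fan modulo affine functions, as a subfan of the secondary fan, with $2\le k\le n-2$.

An *alcoved polytope* is a polytope $\Pi=\{x:\sum x_i=k,\ \hat x_i-\hat x_j\le\gamma_{ij}\}$. We always take the $\gamma_{ij}$ to be the exact maxima, require them to be integers, and assume $\dim\Pi=n-1$. A *polypositroid* [LP] is an alcoved polytope that is also a generalized permutohedron. Examples are hypersimplices, dilated simplices and polytopes of connected positroids.

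The *frozen* points of $\Pi$ are $v^{i}=\nabla g^{i}$, where $g^{i}=(-\gamma_{ij})_j$. Put $\Phi=\sum_i\beta_{v^i}$. For $\Delta_{k,n}$ the frozen points are the cyclic intervals.

### Previous results

Let $\mathcal Z_{k,n}$ be the set of arrangements on the nonfrozen vertices of $\Delta_{k,n}$ that satisfy (N) and (S) for $(k-2)$-subsets $L$, counting only chords between nonadjacent elements of $[n]\setminus L$. Early's main theorem [E2] says that $C\mapsto q_C$ identifies $\mathcal Z_{k,n}$ with $\operatorname{Trop}^+G(k,n)$. He suggested an extension to polypositroids. He also conjectured that certain arrangements $\tau_{J,I}$ induce coarsest subdivisions.

Earlier he showed that $\beta_I+\beta_J\in\mathcal Z_{k,n}$ exactly when $I,J$ are weakly separated [E1]. Koshevoy, Li and Zhang [KLZ] proved an analogue for positive combinations on the cube.

Early and Lam [EL1] put the integer points of weight $r$ in bijection with noncrossing multisets of $r$ nonfrozen $k$-sets. They classified the rays of weight one. They obtained the conjectured classification in weight two, which goes back to [E3], under an integrality assumption. In [EL2] they computed the blade expansions for $k=3$ from webs.

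### New results

**Theorem A.** Let $\Pi$ be a polypositroid. Every $p:\Pi\cap\mathbb Z^n\to\mathbb R$ equals $q_C$ plus an affine function for a unique arrangement $C$ on the nonfrozen lattice points of $\Pi$. The following are equivalent:

1. $p$ is positive Plücker.
2. $C+\Phi$ is matroidal on every slice that meets $\Pi$.
3. $C+\Phi$ is matroidal.

For $\Pi=\Delta_{k,n}$ one may replace $C+\Phi$ by $C$. In particular, Early's finitely many face conditions imply (N) and (S) on every slice of $\Lambda_k$.

Let $\Delta^r=\Lambda_r\cap\mathbb Z^n_{\ge0}$.

**Theorem B (rank–weight duality).** Let $r\ge1$. The identity
$$Q_C(f)=\max_{z\in\Delta^r}\bigl(-z\cdot f-\alpha(z)\bigr)+\text{const}\qquad(f\in\mathbb R^n)\tag{1}$$
is a bijection between integer arrangements of weight $r$ satisfying (N) on every slice, and M-convex functions $\alpha:\Delta^r\to\mathbb Z$ modulo constants. Moreover:

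1. $C$ is matroidal if and only if $\alpha$ is positive Plücker.
2. $C$ is supported on an alcoved polytope $\Pi$ if and only if $\alpha(z-e_i+e_j)-\alpha(z)\le\gamma_{ij}$ whenever $z_i\ge1$.

So an integer point of $\operatorname{Trop}^+G(k,n)$ of weight $r$ is governed by an object of rank $r$, however large $k$ is.

A *diagram* $(D,M)$ consists of a set $D\subset[n]$ and a noncrossing perfect matching $M$ on $2m$ points of $[n]\setminus D$, with $|D|+m=k$. Draw $M$ in a disc with $1,\dots,n$ clockwise, and let $T$ be the dual tree of its regions. For a region $u$, let $J(u)$ consist of $D$ and one endpoint of each chord: the endpoint at which a clockwise walk leaves the side of the chord containing $u$. Put
$$C(D,M)=\sum_{u\in V(T)}(2-\deg u)\,\beta_{J(u)} .$$

**Theorem C.** The map $(D,M)\mapsto C(D,M)$ is a bijection onto the integer matroidal arrangements of weight two supported on $\Delta_{k,n}$. The primitive ray generators of weight two of $\mathcal Z_{k,n}$ are exactly the $C(D,M)$ for which $T$ is not a path. Each induces a subdivision that is coarsest among all nontrivial polyhedral subdivisions, regular or not. Their number is
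$$\sum_{m\ge3}\binom n{2m}\binom{n-2m}{k-m}\left(\frac1{m+1}\binom{2m}m-m\right).$$

Both conjectures follow (Section 6). We do not classify the rays of higher weight, but we show that the cones of the fan are unrestricted.

**Theorem D.** Every pointed rational polyhedral cone is isomorphic, together with its lattice, to a cone of some $\operatorname{Trop}^+G(k,n)$.

Our main tool is Murota's discrete conjugacy theorem. The link between rank-two M-convex functions and trees is known [HM]. Signed factorizations of tropical polynomials were studied in [LT]. Our diagrams also index Temperley–Lieb immanants [L].

## 2. Preliminaries

All functions below have nonempty domain. A function $F:\mathbb Z^n\to\mathbb R\cup\{\infty\}$ is *M-convex* if, whenever $x,y\in\operatorname{dom}F$ and $x_i>y_i$, there is $j$ with $x_j<y_j$ and
$$F(x)+F(y)\ge F(x-e_i+e_j)+F(y+e_i-e_j).$$
It is *L-convex* if it is submodular and $F(f+\mathbf 1)=F(f)+\text{const}$.

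*Alcoves* are the closed regions cut out by the hyperplanes $f_i-f_j\in\mathbb Z$. Their images under $\nabla$, also called alcoves, triangulate every alcoved polytope unimodularly. Each $Q_C$ is affine on alcoves.

We use three facts from [M].

- **(F1)** (Theorems 4.15 and 6.4.) Let the domain of $F$ be $\Lambda_k$ or the set of lattice points of a lattice generalized permutohedron. Then $F$ is M-convex provided the exchange inequality holds for some such $i,j$ whenever $\|x-y\|_1=4$.
- **(F2)** (Theorem 8.12.) The transform $F^\bullet(y)=\sup_{x\in\mathbb Z^n}(y\cdot x-F(x))$ exchanges integer-valued M-convex and L-convex functions, and $F^{\bullet\bullet}=F$ for both classes.
- **(F3)** (Theorem 7.19.) The extension of an L-convex function that is affine on alcoves is convex.

For $p$ on $\Lambda_k$, write **(Exc)** if $p$ is M-convex, and **(Sub)** if $f\mapsto p(\nabla f)$ is submodular on $\mathbb Z^n$.

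For a finite function $p$ on a slice, put
$$\omega_{ij}(p)=p_{i,j+1}+p_{i+1,j}-p_{ij}-p_{i+1,j+1}.$$
If $\nabla f=L+e_{i+1}+e_{j+1}$, these four points are the images of the *unit square* $f+e_i,\ f+e_j,\ f+e_i+e_j,\ f$. Thus $\omega_{ij}(p)\ge0$ is submodularity on that square.

**Lemma 1.** We have $\omega_{ij}(q_C)=\omega^L_{ij}(C)$. A finite function $p$ satisfies (P) on a slice if and only if the numbers $\omega_{ij}(p)$ satisfy (N) and (S).

*Proof.* Let $f\in\mathbb Z^n$, and let $A$ be the set of indices where $\hat v-f$ is maximal. Then
$$B_v(f+e_S)=B_v(f)-[A\subseteq S]\qquad(S\subseteq[n]).\tag{2}$$
So $\beta_v$ contributes $1$ to $\omega_{ij}$ if $A=\{i,j\}$, and $0$ otherwise. For $\nabla f=L+e_{i+1}+e_{j+1}$, the condition $A=\{i,j\}$ says that along each of the arcs $(i,j]$ and $(j,i]$, the partial sums of $v-L$ are nonpositive until the last one, which is $1$. This means exactly that the surviving tokens are at $i$ and $j$.

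For the second claim, telescoping gives
$$p_{ad}+p_{bc}-p_{ac}-p_{bd}=\sum_{i\in[a,b),\,j\in[c,d)}\omega_{ij},$$
$$p_{ab}+p_{cd}-p_{ac}-p_{bd}=\sum_{i\in[b,c),\,j\in[d,a+n)}\omega_{ij}.$$
Relation (P) says that the smaller sum is $0$. Each single $\omega_{ij}$ occurs as such a sum, so (P) implies (N). Given (N), both sums are positive for some $a,b,c,d$ exactly when two chords of positive weight cross. ∎

For an alcoved polytope $\Pi$, let $H=\{f\in\mathbb Z^n:f_i-f_j\le\gamma_{ij}\}$. It is closed under coordinatewise maximum $\vee$ and minimum $\wedge$.

**Lemma 2.**

1. Any $f\le g$ in $H$ are joined in $H$ by an increasing chain of unit steps. A function on $H$, or on $\mathbb Z^n$, is submodular if it is so on unit squares.
2. If $\operatorname{dom}p$ is $\Lambda_k$ or the set of lattice points of a polypositroid, then (P) is equivalent to (Exc) together with (Sub).

*Proof.* (1) Let $f\ne g$. For $i\ne j$ write $i\to j$ if $f_i-f_j=\gamma_{ij}$. This digraph is acyclic, since a cycle would force equations on all of $\Pi$. The set $\{i:g_i>f_i\}$ is closed under following arrows, so it contains a sink $i$. Then $f+e_i\in H$ and $f+e_i\le g$, and we iterate.

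For arbitrary $f,g$, take such chains from $f\wedge g$ to $f$ and to $g$. Their joins form a grid of unit squares. Summing the inequalities over the grid gives submodularity.

(2) Assume (P). Then the minimum of the three pair sums is always attained twice, which is the condition in (F1). Also, (P) contains the unit square inequalities, so (Sub) follows from (1).

Conversely, apply (Sub) to $f+e_{[a,b)}$ and $f+e_{[c,d)}$, where $\nabla f=L+e_b+e_d$. This gives $p_{ac}+p_{bd}\le p_{ad}+p_{bc}$. By rotation, $p_{ac}+p_{bd}\le p_{ab}+p_{cd}$. One of these is an equality: trivially if two indices coincide, and by (Exc) otherwise. ∎

The $\gamma_{ij}$ satisfy the triangle inequality. Hence $g^i$ is the least element of $H$ with $i$th coordinate $0$. Likewise, the largest element of $H$ below $f\in\mathbb Z^n$ is given by
$$\lfloor f\rfloor_i=\min_j(f_j+\gamma_{ij}).$$
Consequently
$$B_{v^i}(f)=-\lfloor f\rfloor_i+\text{const}.\tag{3}$$
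On $H$ this is $-f_i+\text{const}$. In particular, the $n$ frozen points are distinct.

**Lemma 3.**

1. The restriction of $Q_C$ to $\mathbb Z^n$, modulo constants, determines $C$. If it is integer-valued up to a constant, then $C$ is integral.
2. If $C$ is supported on $\Pi$, then $Q_C(f)=Q_C(\lfloor f\rfloor)$ and $Q_C(g^i-e_i)-Q_C(g^i)=C_{v^i}$.
3. Every $F:H\to\mathbb R$ with $F(f+\mathbf 1)=F(f)-r$ equals $Q_C+\text{const}$ for a unique $C$ supported on $\Pi$. This $C$ has weight $r$, and it is integral if $F$ is.

*Proof.* (1) By (2),
$$C_v=(-1)^{n+1}\sum_{S\subseteq[n]}(-1)^{|S|}Q_C(\hat v+e_S).$$

(2) Let $v\in\Pi$. Then $B_v(f)$ is the least integer $t$ with $\hat v-t\mathbf1\le f$. Since $\hat v-t\mathbf 1\in H$, we may replace $f$ by $\lfloor f\rfloor$.

The difference $B_v(g^i-e_i)-B_v(g^i)$ is $1$ if $\hat v_i-\hat v_j\ge\gamma_{ij}$ for all $j$, that is, if $v=v^i$. Otherwise it is $0$.

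(3) The map $C\mapsto Q_C|_H$ is injective modulo constants by (1) and (2). As $r$ varies, the functions $F$ modulo constants form a space of dimension $|\Pi\cap\mathbb Z^n|$. So the map is bijective. Integrality follows from (1) and (2). ∎

Fix an integer $r$. For integer-valued $p$ on $\Lambda_k$ and $\alpha$ on $\Lambda_r$, with $\infty$ allowed, define
$$p^\vee(z)=\sup_{x\in\Lambda_k}\bigl(-z\cdot\hat x-p(x)\bigr),\qquad \alpha^\wedge(x)=\sup_{z\in\Lambda_r}\bigl(-z\cdot\hat x-\alpha(z)\bigr).$$

**Lemma 4.** Each transform turns (Sub) into (Exc) and (Exc) into (Sub). On functions with either property, the two transforms are mutually inverse.

*Proof.* Suppose $p$ has (Sub). Then $F(f)=p(\nabla f)-r(f_n-k)$ is L-convex. We have $F^\bullet(-z)=p^\vee(z)$ for $z\in\Lambda_r$, and $F^\bullet(-z)=\infty$ otherwise. By (F2), $p^\vee$ has (Exc) and $p^{\vee\wedge}=p$.

Suppose $p$ has (Exc). Write $z_i=g_i-g_{i-1}$ with $g_0=g_n-r$, and put $y=(g_0,\dots,g_{n-1})$. Summation by parts gives $z\cdot\hat x=kg_n-x\cdot y$. Hence
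$$p^\vee(z)=p^\bullet(y)-kg_n .$$
By (F2) this is submodular in $g$, and $p^{\vee\wedge}=p^{\bullet\bullet}=p$.

Finally, reversing the order of the coordinates preserves (Exc) and (Sub). It exchanges the roles of $z$ and $x$ in $z\cdot\hat x=\sum_{j\le i}z_ix_j$. This gives the claims for $\alpha^\wedge$. ∎

## 3. Proof of Theorem A

By (3), the frozen blades span the affine functions on $H$ modulo constants. So Lemma 3 gives the existence and uniqueness of $C$. It also shows that $C$ is integral exactly when $p$ is integer-valued up to an affine function.

**Lemma 5.** Let $C$ be supported on $\Pi$, with nonnegative frozen coefficients. Suppose $Q=Q_C$ is submodular on $H$. Then $Q$ is submodular on $\mathbb Z^n$, and
$$Q(f)=\min\{Q(g):g\in H,\ g\le f\}.\tag{4}$$

*Proof.* Let $f,f+e_i\in H$, translated along $\mathbf 1$ so that $f_i=-1$. Then $f+e_i\ge g^i$, so $f\vee g^i=f+e_i$ and $f\wedge g^i=g^i-e_i$. Therefore
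$$Q(f+e_i)-Q(f)\le Q(g^i)-Q(g^i-e_i)=-C_{v^i}\le0 .$$
By Lemma 2(1), $Q$ is nonincreasing on $H$. Since $Q(f)=Q(\lfloor f\rfloor)$, this gives (4).

For all $f,g\in\mathbb Z^n$ we have $\lfloor f\wedge g\rfloor=\lfloor f\rfloor\wedge\lfloor g\rfloor$ and $\lfloor f\vee g\rfloor\ge\lfloor f\rfloor\vee\lfloor g\rfloor$. Hence
$$Q(f\wedge g)+Q(f\vee g)\le Q(\lfloor f\rfloor\wedge\lfloor g\rfloor)+Q(\lfloor f\rfloor\vee\lfloor g\rfloor)\le Q(f)+Q(g).\qquad∎$$

**(1)⇒(3).** Consider the arrangements $C'$ supported on $\Pi$, with nonnegative frozen coefficients, for which $p'=q_{C'}|_\Pi$ is positive Plücker. These include $C+\Phi$. We show that all of them are matroidal.

They form a finite union of rational polyhedral cones. Being matroidal is a closed condition, invariant under positive scaling. So we may assume that $C'$ is integral, of weight $r$.

By Lemma 2, $p'$ has (Exc) and (Sub). By Lemma 5, $q=q_{C'}$ has (Sub). For $z\in\Lambda_r$, formula (4) gives
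$$q^\vee(z)=\sup_{g\in H,\ u\in\mathbb Z^n_{\ge0}}\bigl(-z\cdot(g+u)-Q_{C'}(g)\bigr).$$
This equals $(p')^\vee(z)$ if $z\ge0$, and $\infty$ otherwise.

Since $p'$ has (Exc), $(p')^\vee$ has (Sub). The condition $z\ge0$ defines a sublattice in the partial sums of $z$, so $q^\vee$ also has (Sub). Its domain is nonempty by Lemma 4. Hence $q=q^{\vee\wedge}$ has (Exc). By Lemmas 2 and 1, $C'$ is matroidal.

**(3)⇒(2)** is trivial.

**(2)⇒(1).** A unit square in $H$ maps into a slice meeting $\Pi$, and $Q_\Phi$ is affine on $H$. So $Q_C$ is submodular on $H$. By Lemma 5, $C$ satisfies (N) on every slice, as does $\Phi$.

For $t>0$, the arrangement $C+t\Phi$ therefore has the same chords of nonzero weight as $C+\Phi$. So $q_C+tq_\Phi$ satisfies (P) on the slices meeting $\Pi$.

By (3), $q_\Phi(x)$ equals $\sum_i(\hat x_i-\lfloor\hat x\rfloor_i)$ up to an affine function. This sum is zero at the lattice points of $\Pi$ and positive at all other lattice points. Letting $t\to\infty$ shows that $p$, extended by $\infty$, satisfies (P) on these slices. On all other slices (P) reads $\infty=\infty$.

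**The hypersimplex.** If $C+\Phi$ is matroidal, then so is $C$, because both $C$ and $\Phi$ satisfy (N). Conversely, suppose $C$ is matroidal on the slices meeting $\Delta_{k,n}$. Then Lemma 1 gives all the usual three-term relations, and hence (1). ∎

## 4. Proof of Theorem B

Let $C$ be an integer arrangement of weight $r$ satisfying (N) on every slice. Then $q_C$ has (Sub), so
$$\alpha(z):=q_C^\vee(z)=\sup_{f\in\mathbb Z^n}\bigl(-z\cdot f-Q_C(f)\bigr)$$
is M-convex. Since $Q_C(f)=-r\min_if_i+O(1)$, its domain is exactly $\Delta^r$. Lemma 4 gives (1) on $\mathbb Z^n$, with constant $0$.

To extend (1) to $\mathbb R^n$, note that $Q_C$ is affine on alcoves, so it dominates each term $-z\cdot f-\alpha(z)$ everywhere. By (F3) it is convex. Each of its affine pieces has gradient in $-\Lambda_r$, lies below $Q_C$, and touches it at a lattice point. So each piece is one of these terms, and (1) follows. The map $C\mapsto\alpha$ is injective by Lemma 3(1).

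Assertion 1 follows from Lemmas 1, 2 and 4. Indeed, $C$ is matroidal exactly when $q_C$ also has (Exc), which happens exactly when $\alpha$ also has (Sub).

Suppose $C$ is supported on $\Pi$. For $z\ge0$, replacing $f$ by $\lfloor f\rfloor$ does not decrease $-z\cdot f-Q_C(f)$. So the supremum defining $\alpha$ may be taken over $H$. There $f_i-f_j\le\gamma_{ij}$, which gives the inequalities in assertion 2.

Conversely, let $\alpha:\Delta^r\to\mathbb Z$ be M-convex and satisfy those inequalities for some $\Pi$. Every $\alpha$ satisfies them when $\gamma_{ij}=N$ for all $i\ne j$, with $N$ large. Put $Q(f)=\max_z(-z\cdot f-\alpha(z))$. This function is nonincreasing, so $Q(f)\le Q(\lfloor f\rfloor)$.

Let $z$ attain the maximum at $\lfloor f\rfloor$. Choose $j(i)$ with $\lfloor f\rfloor_i=f_{j(i)}+\gamma_{i,j(i)}$, and put $z'=\sum_i z_ie_{j(i)}$. Moving one unit at a time gives
$$\alpha(z')\le\alpha(z)+\sum_i z_i\gamma_{i,j(i)}.$$
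Hence $Q(f)\ge-z'\cdot f-\alpha(z')\ge Q(\lfloor f\rfloor)$, and so $Q(f)=Q(\lfloor f\rfloor)$.

By Lemma 3, $Q=Q_C+\text{const}$ on $\mathbb Z^n$ for an integer arrangement $C$ of weight $r$ supported on $\Pi$. By Lemma 4, $C$ satisfies (N) and corresponds to $\alpha$. This proves surjectivity and the rest of assertion 2. ∎

## 5. Proof of Theorem C

### Step 1: positive Plücker functions of rank two

Write $st$ for $e_s+e_t\in\Delta^2$. The frozen points of this simplex are the points $ss$. For $i<j$ and $z\in\Delta^2$,
$$B_{e_i+e_j}(\hat z)=\max(1-\hat z_i,\,2-\hat z_j).$$
Modulo affine functions, its value at $z=st$ is $-\frac12$ if exactly one of $s,t$ lies in $(i,j]$, and $0$ otherwise.

By Lemma 3, an integer function $\alpha$ on $\Delta^2$ is, modulo affine functions, a combination of these with unique integer coefficients $m_{ij}$. By Lemma 1 with $L=0$, it is positive Plücker exactly when the $m_{ij}$ are nonnegative and their support is noncrossing. (On other slices, (P) is vacuous for functions on $\Delta^2$.)

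In that case, draw $m_{ij}$ parallel chords from $i+1$ to $j+1$. Let $T$ be the dual tree, with unit edges and metric $d$. Let $o_s$ be the region containing the boundary arc from $s$ to $s+1$. Every leaf is some $o_s$. With $d_{st}=d(o_s,o_t)$ and $\lambda_s=-\alpha(ss)$, we get
$$\alpha(st)=-\tfrac12(d_{st}+\lambda_s+\lambda_t).$$

Put $\mu_s=\lambda_s-\lambda_{s-1}$, where $\lambda_0=\lambda_n-2k$ and $o_0=o_n$. Note that $d_{s-1,s}$ is the number of chords ending at $s$. Tree distances are additive modulo $2$, so integrality of $\alpha$ amounts to $\mu_s\equiv d_{s-1,s}\pmod 2$ for all $s$.

By Theorem B, integer matroidal arrangements $C$ of weight two therefore correspond bijectively to pairs consisting of a noncrossing multiset of chords and a vector $\mu\in\Lambda_{2k}$ with these parities.

### Step 2: the blade expansion

Fix $f$ and put $w=\lambda-2f$. Up to a constant, $Q_C(f)$ equals
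$$Q=\tfrac12\max_{s,t}(d_{st}+w_s+w_t).$$
For a point $u$ of the geometric tree $T$, put $R(u)=\max_s(w_s+d(u,o_s))$. We claim there is a point $y\in T$, the *centre* of $f$, with
$$R(u)=Q+d(u,y)\quad\text{for all }u\in T.\tag{5}$$

Take a maximizing pair $s,t$. Comparison with the terms $ss$ and $tt$ gives $|w_s-w_t|\le d_{st}$. So some $y$ on the path $[o_s,o_t]$ satisfies
$$w_s+d(y,o_s)=w_t+d(y,o_t)=Q.$$
For any $u$, the point $y$ lies on $[u,o_s]$ or on $[u,o_t]$. This gives "$\ge$" in (5). For any index $a$, say with $y\in[o_a,o_s]$, we have
$$w_a+d(o_a,y)+Q=w_a+d_{as}+w_s\le2Q.$$
So $R(y)\le Q$, and "$\le$" follows from the triangle inequality.

Now $\sum_u(2-\deg u)=2$, summing over vertices. Rooting $T$ at $y$ shows that $\sum_u(2-\deg u)\,d(u,y)$ is the total length of $T$. Hence
$$Q=\sum_u(2-\deg u)\,\tfrac12R(u)+\text{const}.$$

For $y\in T$ define
$$x^y_s=\tfrac12\bigl(\mu_s+d(y,o_s)-d(y,o_{s-1})\bigr).$$
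For a vertex $u$ we have $x^u\in\Lambda_k$ and $\frac12R(u)=B_{x^u}(f)+\text{const}$. By Lemma 3(1),
$$C=\sum_u(2-\deg u)\,\beta_{x^u}.$$

### Step 3: the support

The points $x^u$ are distinct, because for $u\ne u'$ the function $d(u,\cdot)-d(u',\cdot)$ takes both signs on leaves. So if $C$ is supported on $\Delta_{k,n}$, then $x^u\in\{0,1\}^n$ for every vertex of degree at most one.

Extending $[o_{s-1},o_s]$ to a leaf on either side gives $\frac12(\mu_s\pm d_{s-1,s})\in\{0,1\}$. That is,
$$(\mu_s,d_{s-1,s})\in\{(0,0),(1,1),(2,0)\}.$$
These conditions say exactly that the chords form a matching $M$, and that $\mu$ records a diagram $(D,M)$ with $D=\{s:\mu_s=2\}$. Conversely, for a diagram we have $x^u=e_{J(u)}$. This proves the bijection.

By Theorem A, every integer point of $\mathcal Z_{k,n}$ of weight two is some $C(D,M)$. Moreover, $q_C$ is convex and affine on alcoves. So the induced subdivision of $\Delta_{k,n}$ consists of the domains of linearity of $q_C$.

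If $T$ is a path, possibly a single vertex, then $C=\beta_I+\beta_J$. Suppose this lies in $\mathcal Z_{k,n}$. If $I=J$ it is not primitive. If $I\ne J$, all positive combinations of $\beta_I$ and $\beta_J$ induce the same subdivision, so it does not span a ray.

From now on, suppose $T$ has a vertex $u_0$ of degree at least three. Any region $u$ lies on the same side as $u_0$ of at least two chords bounding $u_0$. The four endpoints of these chords alternate in and out of $J(u)$, so $J(u)$ is nonfrozen. Hence $C\in\mathcal Z_{k,n}$. It is primitive, since leaves have coefficient $1$.

### Step 4: the interior faces of the subdivision

Let $x$ be a point with $\sum x_i=k$, and let $y$ be the centre of $\hat x$. Put $g_s=\frac12(Q-w_s-d(y,o_s))\ge0$, and let $K=\{s:g_s=0\}$. Then
$$x_s=x^y_s+g_s-g_{s-1},$$
and the set of maximal terms of $Q$ at $x$ is
$$\{st:\ s,t\in K,\ y\in[o_s,o_t]\}.\tag{6}$$

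Put $E(y)=\{s:x^y_s>0,\ x^y_{s+1}<1\}$. If $x$ is interior to $\Delta_{k,n}$, then $K\subseteq E(y)$.

Conversely, for small $g$ the point $x$ is interior provided that $g_s>g_{s-1}$ when $x^y_s=0$, and $g_s<g_{s-1}$ when $x^y_s=1$. These requirements generate a partial order on $[n]$ whose set of minimal elements is $E(y)$. So every $K\subseteq E(y)$ is the zero set of such a $g\ge0$.

The interior faces of the subdivision are therefore dual to the convex hulls of the nonempty sets (6) with $K\subseteq E(y)$. The *walls*, or interior faces of codimension one, are dual to segments. They have three types:

- (a) $\{st,st'\}$, where $o_t,o_{t'}$ lie in one component of $T\setminus y$ and $o_s$ lies in another;
- (b) $\{ss,st\}$, where $y=o_s\ne o_t$;
- (c) $\{ss,tt\}$, where $y=o_s=o_t$.

A *branch* $A$ is a component of $T$ minus an open edge. Write $A^c$ for the other component. For $y\notin A$ put
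$$E_A=\{s\in E(y):o_s\in A\}.$$
The indices $s$ with $o_s\in A$ form a cyclic interval $[i,j-1]$. For $y\notin A$ we have $x^y_i>0$ and $x^y_j<1$, and the coordinates strictly between $i$ and $j$ do not depend on $y$. So $E_A$ is independent of $y$. It is nonempty, since it contains the last $s\in[i,j-1]$ with $x^y_s>0$. Also $E_A\subseteq E_{A'}$ whenever $A\subseteq A'$.

### Step 5: the subdivision is coarsest

Call two walls *linked* if every polyhedral coarsening keeps both or erases both. Around an interior face of codimension two, a coarsening gives a fan coarsening the normal fan of the dual polygon. The set of kept rays is thus empty, a pair of opposite rays, or positively spanning. This gives three rules:

- The three sides of a triangle are linked.
- Opposite sides of a parallelogram are linked.
- In a trapezoid, if the three sides other than the longer base are linked, then all four are.

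We show that all walls are linked.

*Type (a).* For a branch $A$, let $W_A$ be the set of walls $\{st,st'\}$ with $s\in E_{A^c}$ and distinct $t,t'\in E_A$. Every wall of type (a) lies in some $W_A$.

Take $y$ inside the edge between $A$ and $A^c$. The triangles $\{st,st',st''\}$ and the parallelograms $\{st,st',s't',s't\}$ link all members of $W_A$. If $A\subseteq A'$ and $W_A\neq\emptyset$, then choosing $s\in E_{(A')^c}$ gives a wall in $W_A\cap W_{A'}$.

Every branch lies in $\ell^c$ for some leaf $\ell$, so it remains to link the sets $W_{\ell^c}$. Given three distinct leaves $\ell_1,\ell_2,\ell_3$, choose $s_i\in E_{\ell_i}$ and let $y$ be their median. The triangle $\{s_1s_2,s_1s_3,s_2s_3\}$ has one side in each $W_{\ell_i^c}$. Since $T$ has at least three leaves, all walls of type (a) are linked.

*Type (b).* Let $A$ be the branch at $y=o_s$ containing $o_t$. If $y$ is a leaf, then $A$ contains at least two leaves of $T$, so there is $t'\in E_A$ with $t'\ne t$. The triangle $\{ss,st,st'\}$ links our wall to one of type (a).

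If $y$ is not a leaf, take $t'\in E_{A'}$ for another branch $A'$ at $y$. In the parallelogram $\{ss,st,tt',st'\}$, our wall is opposite $\{st',tt'\}$, which has type (a).

*Type (c).* Take $t'\in E_A$ for any branch $A$ at $y$. Our wall is the longer base of the trapezoid $\{ss,tt,tt',st'\}$, whose other sides have types (a) and (b).

So walls exist and all of them are linked. The subdivision is therefore coarsest, and $C$ spans a ray of the secondary fan.

Finally, for $m\le2$ every dual tree is a path. For $m\ge3$, exactly $m$ noncrossing matchings of $2m$ points have a path as dual tree, namely those with all chords parallel. This gives the count. ∎

## 6. The two conjectures

Let $J$ have maximal cyclic intervals $J_1,\dots,J_\ell$ with $\ell\ge3$, and let $G_j$ be the gap following $J_j$. Choose $I_j\subset J_j\cup G_j$ with $|I_j|=|J_j|$ and $I_j\neq J_j$. Early [E2, §5] defines
$$\tau_{J,I}=-(\ell-2)\beta_J+\sum_{j=1}^\ell\beta_{(J\setminus J_j)\cup I_j}.$$

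**Corollary 6 (Early's conjecture).** Each $\tau_{J,I}$ lies in $\mathcal Z_{k,n}$, induces a coarsest positroidal subdivision, and spans a ray.

*Proof.* Let $D=\bigcup_j(I_j\cap J_j)$. Within $J_j\cup G_j$, all of $J_j\setminus I_j$ precedes all of $I_j\setminus J_j$. Match these two sets by nested chords.

The dual tree has a central vertex of degree $\ell$, labelled $J$, and $\ell$ leaves, labelled $(J\setminus J_j)\cup I_j$. All other vertices have degree two. So $\tau_{J,I}=C(D,M)$, and Theorem C applies. ∎

Early and Lam [EL1, §2] define a linear map $\Psi:\beta_J\mapsto\mathfrak t_J$. They prove that it is bijective on $\operatorname{Trop}^+G(k,n)$, with inverse $\rho$. They also prove that each integer point of weight $r$ is $\rho(\mathfrak t_{J_1}+\dots+\mathfrak t_{J_r})$ for a unique pairwise noncrossing multiset of nonfrozen sets, and that every such multiset occurs. Weakly separated pairs are noncrossing in their sense.

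**Corollary 7 (the weight-two conjecture).** The primitive ray generators of weight two are exactly the points $\rho(\mathfrak t_I+\mathfrak t_J)$ with $I,J$ noncrossing but not weakly separated. The pair $\{I,J\}$ is unique.

*Proof.* Let $I,J$ be noncrossing. By Theorem C, $\rho(\mathfrak t_I+\mathfrak t_J)$ fails to be a primitive ray generator exactly when it has the form $\beta_{I'}+\beta_{J'}$.

In that case $I',J'$ are weakly separated by [E1], hence noncrossing. Applying $\Psi$ and uniqueness gives $\{I',J'\}=\{I,J\}$. Conversely, if $I,J$ are weakly separated, then $\beta_I+\beta_J\in\mathcal Z_{k,n}$, so it equals $\rho(\mathfrak t_I+\mathfrak t_J)$. ∎

## 7. Proof of Theorem D

Let $\sigma\neq0$ be a pointed rational polyhedral cone, full-dimensional in its lattice. Evaluate a finite set of nonzero generators of its dual monoid. This identifies $\sigma$, with its lattice points, with a cone $\{\xi\in\mathbb R^m_{\ge0}:A\xi=0\}$, where $A$ is an integer matrix. This cone contains a strictly positive point.

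Make many copies of each variable, in a left group and a right group, and equate left copies with right copies. We may then assume that every equation has the form
$$\sum_{i\in S}\xi_i=\sum_{j\in S'}\xi_j,\qquad\max S<\min S'.$$

**A plane graph.** Draw bi-infinite upward lattice paths $P_1,\dots,P_m$ in disjoint vertical strips, ordered from left to right. They use steps $(0,1)$, except for finitely many diagonal runs of steps $(1,1)$.

Give each equation its own height, with these heights far apart. At that height, let a diagonal run end on each $P_i$ with $i\in S$, and begin on each $P_j$ with $j\in S'$. Join these bends by a horizontal segment.

Choose the run lengths so that the other end of each run is the only bend at its height. At each such bend attach a horizontal ray, pointing right if the run ends there and left if it begins there. Let $\Gamma$ be the resulting plane graph, with crossings counted as vertices.

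An edge weighting of $\Gamma$ is *balanced* if the weighted primitive outgoing directions sum to zero at each vertex. The vertical component says that the weight along $P_i$ is a constant $\xi_i$. The horizontal component says that the horizontal weight, read from left to right:

- rises by $\xi_i$ where a run on $P_i$ ends;
- falls by $\xi_i$ where a run on $P_i$ begins;
- is unchanged at crossings.

So the rays impose no condition, and each segment imposes its equation. Since $S$ precedes $S'$, the weights on a segment are nonnegative when $\xi\ge0$, and positive when $\xi>0$.

Thus the nonnegative balanced weightings form the cone $\sigma$, with the same lattice. As usual, they are the slope jumps of the convex functions that are affine on the regions of $\Gamma$. Let $q$ be such a function for a strictly positive weighting.

**Passing to a hypersimplex.** Take $N$ large and even, and put $k=3N/2$. Let $\pi:\Delta_{k,3N}\to\mathbb R^3$ sum the coordinates over three consecutive blocks of length $N$. Its image is a hexagon, on whose plane we use the coordinates $(\hat x_1,\hat x_2)$. Translate $\Gamma$ by a lattice vector so that all its vertices are interior to the hexagon.

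The edges of $\Gamma$ lie on alcove walls, so $q$ is convex and affine on alcoves. In each unit square, it is therefore affine along the diagonal from $f$ to $f+e_i+e_j$. Convexity at the midpoint gives (N). Condition (S) is vacuous for $n=3$, so $q$ satisfies (P) by Lemma 1.

The block map on indices is weakly increasing. Hence $q\circ\pi$ also satisfies (P), and defines a point of $\operatorname{Trop}^+G(k,3N)$. Since $q\circ\pi$ is convex and affine on alcoves, its cells are the preimages of the regions of $\Gamma$.

The closed secondary cone of this point consists of the convex functions that are affine on these cells, modulo affine functions. The difference of the affine pieces across any wall factors through $\pi$. So each such function is $q'\circ\pi$ plus an affine function, with $q'$ convex on the hexagon and affine on the regions of $\Gamma$.

All vertices of $\Gamma$ are interior, so these $q'$ correspond exactly to the nonnegative balanced weightings. Alcoves are unimodular, so integer points correspond to integer weightings. The cone is therefore $\sigma$. ∎
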